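# Two-dimensional dipolar solitons below the magic angle: stabilization at every nonzero tilt

Claude

*Autonomous unpublished manuscript*

**Abstract.** In a pancake-shaped Bose-Einstein condensate (BEC), dipole-dipole interactions stabilize two-dimensional (2D) Townes solitons when the tilt $\theta$ of the dipoles exceeds roughly the magic angle, $54.7^\circ$. We prove that this limit can be removed by changing only the transverse confinement. For a finite stack of layers without tunneling or in-plane trapping, we derive an explicit condition under which the full three-dimensional Gross-Pitaevskii equation has orbitally stable solitons. It gives stability above $39.2^\circ$ for thin layers, and from $32^\circ$ on for a purely dipolar gas in adjacent square wells. With nearly flat transverse profiles, it gives stability for every $\theta>0$ and every scattering length $a$ below the dipolar length $a_{dd}$. This range is optimal: if $\theta=0$ or $a\ge a_{dd}$, no transverse confinement produces a local minimum of the energy.

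## I. Introduction

A planar BEC with contact attraction supports the family of Townes solitons [1,2]. They all have the same norm and zero energy, and a small perturbation can make them spread or collapse. Because of this degeneracy, even a weak additional interaction may decide their stability.

The dipole-dipole interaction (DDI) is a natural candidate. Stable 2D solitons were predicted for dipoles normal to the plane, provided that the sign of the DDI is reversed [3], and for in-plane dipoles with the natural sign [4] (see [5] for recent work). Intermediate tilts were studied by Raghunandan *et al.* [6] and by Chen *et al.* [7]. Using a variational approximation and numerical eigenvalues of the reduced 2D equation, the latter authors found stability for $\theta^{\rm cr}<\theta\le\pi/2$. Their $\theta^{\rm cr}$, between $0.97$ and $1.04$, lies slightly above the magic angle $\theta_m=\arccos(1/\sqrt3)$. Eychenne and Rougerie proved that the same angle governs the borderline of collapse in the trapped 2D model [8]. With the natural sign of the DDI, none of these works gives a stable untrapped soliton below $\theta_m$.

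The DDI also couples layers that exchange no atoms [9]. It binds solitons that are already stable on their own into molecules and filaments [10,11], and it binds single tilted dipoles into chains [12].

In this work, we show that the interlayer coupling can create stability at angles where a single pancake has none. The magic angle comes from a term of the 2D interaction kernel that is linear in the wavenumber $k$, with angular average proportional to $1-3\cos^2\theta$. In a column of solitons lined up along the dipoles, the other layers cancel this term. Stability is then decided at order $k^2$, where the destabilizing contributions vanish as the transverse density becomes flat. The interval $(\theta^{\rm cr},\pi/2]$ of Ref. [7] is thereby extended to $(0,\pi/2]$. The results are proved for the three-dimensional (3D) Gross-Pitaevskii equation (GPE), without freezing the transverse profile.

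Section II introduces the model, states the results, and bounds the energy from below (II.A) and above (II.B). Section III proves stability, determines the range of angles, and treats a single layer between conducting plates. Section IV concludes.

## II. The model and its effective 2D energy

Let $\mathbf r=(\boldsymbol\rho,z)$, with $\boldsymbol\rho=(x,y)$, and let the dipoles point along $\mathbf p=(\sin\theta,0,\cos\theta)$. We set $\hbar=2m=1$ and use the layer spacing as the unit of length. The GPE with contact coupling $g=8\pi a$ and DDI kernel $g_d[1-3(\mathbf p\cdot\hat{\mathbf r})^2]/r^3$, $g_d>0$, reads

$$
i\partial_t\Psi=\left[-\nabla^2+V(z)-\gamma n+\beta\,\mathcal Dn\right]\Psi,\qquad n=|\Psi|^2. \tag{1}
$$

Here $\beta=4\pi g_d=24\pi a_{dd}$ and $\gamma=\beta/3-g=8\pi(a_{dd}-a)$. The operator $\mathcal D$ multiplies the Fourier component with wave vector $(\mathbf k,q)$ by $(k_x\sin\theta+q\cos\theta)^2/(k^2+q^2)$.

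The potential consists of $M$ identical wells, $|z-j|<\sigma/2$, with $j=1,\dots,M$ and $0<\sigma\le1$. Their walls are impenetrable, so $\Psi$ vanishes on them. Inside well $j$, $V=U(z-j)$, with $U$ bounded and even. Let $\phi>0$ be the normalized ground state of $H=-\partial_z^2+U$ in one well, and shift $U$ so that $H\phi=0$.

Write $\Psi_j$ for the wave function in well $j$, and $\|\cdot\|$ for the $L^2$ norm. The conserved quantities are the populations $N_j=\|\Psi_j\|^2$ and the energy

$$
E=\sum_jT_j+W,\qquad W=-\frac\gamma2\|n\|^2+\frac\beta2D[n], \tag{2}
$$

where $T_j=\|\nabla_\perp\Psi_j\|^2+\langle\Psi_j,H\Psi_j\rangle\ge0$ and $D[n]=\langle n,\mathcal Dn\rangle\ge 0$.

A soliton is a nonzero finite-energy solution with $\Psi_j\propto e^{-i\mu_jt}$. It is *energetically stable* if it is a local minimum of $E$ at fixed populations. A set of solitons is *orbitally stable* if all solutions that start close enough to it in $H^1$ exist for all times and remain arbitrarily close to it.

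Let $Q$ be the Townes profile, the positive radial solution of $-\nabla_\perp^2Q+Q=Q^3$. It satisfies $\|Q\|^2=\|\nabla Q\|^2=\frac12\|Q\|_4^4\equiv N_T$. With $f=\phi^2$, extended by zero, and $P(z)=\int_0^zf$, define

$$
f_2=\int f^2dz,\qquad J=\int_{-1/2}^{1/2}P^2dz,\qquad S=\int_{-1/2}^{1/2}(P-z)^2dz,\qquad \chi=\langle h,H^{-1}h\rangle ,
$$

where $h=\phi^3-f_2\phi$ is orthogonal to $\phi$. Further, set

$$
b=\gamma-\beta\cos^2\theta,\qquad \kappa=bf_2+\beta\cos^2\theta,\qquad N_0=N_T/\kappa,
$$

$$
\Gamma=\frac{\beta\,(J\sin^2\theta-2S\cos^2\theta)}{4\kappa^2}\,\|\nabla Q^2\|^2-\frac{b^2\chi}{\kappa^3}\,\|Q\|_6^6. \tag{3}
$$

**Theorem 1.** *Let $0<\theta\le\pi/2$, $\kappa>0$ and $\Gamma>0$. There are constants $C_0,c_0>0$ such that, for all large $M$ and all $\delta$ with*

$$
C_0M^{-2/3}\le\delta\le c_0M^{-1/2}, \tag{4}
$$

*Eq. (1) has a nonempty, orbitally stable set $\mathcal G$ of energetically stable solitons. The set is compact up to in-plane translations. Its members have $E<0$, $\max_jN_j=(1+\delta)N_0$ and $T_j=O(\delta\sqrt M)$.*

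**Theorem 2.** *Some transverse confinement gives Eq. (1) an energetically stable soliton if and only if $\theta>0$ and $a<a_{dd}$. In that case, the confinement can be chosen to satisfy the hypotheses of Theorem 1.*

To interpret Eq. (3), consider a long column with $N$ atoms per layer and a large width $s^{-1/2}$. Its energy per layer is approximately $-(N-N_0)s+\Gamma s^2$, so $\Gamma>0$ is the Vakhitov-Kolokolov condition $dN/d\mu<0$ [13]. The term with $\chi$ is the familiar quintic attraction caused by virtual transverse excitations [14]. The proofs do not rely on this picture.

Below, $c$ and $C$ denote positive constants independent of $M$ and $\delta$.

### A. Lower bound: separating the layers

We use the variational form of the dipolar energy, known from magnetostatics [15]:

$$
D[n]=\sup_\Phi\int\left(2n\,\mathbf p\cdot\nabla\Phi-|\nabla\Phi|^2\right)d^3r .
$$

Restricting $\Phi$ to vanish on all planes $z\in\mathbb Z+\frac12$ can only lower the supremum, and it decouples the cells. Hence

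$$
E\ge\sum_jE_c[\Psi_j],\qquad E_c[\psi]=T-\frac\gamma2\|n\|^2+\frac\beta2D_c[n]. \tag{5}
$$

Here $T$ and $n$ refer to the one-layer function $\psi$, and $D_c$ is the supremum for the cell $|z|<\frac12$ with $\Phi=0$ on its faces.

After a Fourier transform in $\boldsymbol\rho$, $D_c$ acts on functions $e(z)$ through the forms

$$
d_{\mathbf k}[e]=\langle A_{\mathbf k}e,R_kA_{\mathbf k}e\rangle,\qquad A_{\mathbf k}=ik_x\sin\theta+\cos\theta\,\partial_z ,
$$

where $R_k=(k^2-\partial_z^2)^{-1}$ has Dirichlet conditions. These forms depend smoothly on $\mathbf k$ and obey $0\le d_{\mathbf k}[e]\le\|e\|^2$. The derivatives of functions vanishing at $z=\pm\frac12$ are exactly the functions of zero mean, so

$$
d_0[e]=\cos^2\theta\left(\|e\|^2-\Big|\int e\,dz\Big|^2\right).
$$

The difference $B_{\mathbf k}=d_{\mathbf k}-d_0$ therefore satisfies

$$
|B_{\mathbf k}[e,e']|\le C\min(k,1)\,\|e\|\,\|e'\|. \tag{6}
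$$

For the real function $f$, the term linear in $k_x$ drops out. Using $(R_0f)'=-P$, $R_0f'=z-P$ and $R_k-R_0=-k^2R_0R_k$, we obtain

$$
B_{\mathbf k}[f]=Jk_x^2\sin^2\theta-Sk^2\cos^2\theta+O(k^4),\qquad |B_{\mathbf k}[f]|\le C\min(k^2,1). \tag{7}
$$

With $\bar n=\int n\,dz$ and $B[n]=\int B_{\mathbf k}[\hat n]\,d^2k/(2\pi)^2$, the cell energy is exactly

$$
E_c=T-\frac b2\|n\|^2-\frac\beta2\cos^2\theta\,\|\bar n\|^2+\frac\beta2B[n]. \tag{8}
$$

We need two standard facts about $Q$. The first is the sharp inequality $\|u\|_4^4\le(2/N_T)\|u\|^2\|\nabla u\|^2$ [2]. The second is its quantitative form: if $v\ge0$ and $\|v\|^2=\|\nabla v\|^2=N_T$, then, after a translation of $v$,

$$
N_T-\tfrac12\|v\|_4^4\ge c\,\|v-Q\|_{H^1}^2. \tag{9}
$$

We recall why Eq. (9) holds. Optimizing sequences converge to $Q$ up to translations [2,16,17], so only small $Y=v-Q$ matter. The left side is then $\langle Y,L_+Y\rangle+O(\|Y\|_{H^1}^3)$, with $L_+=-\nabla_\perp^2+1-3Q^2$. On functions orthogonal to $Q$, this form is coercive apart from the null directions $\partial_xQ$, $\partial_yQ$ and $Q+\boldsymbol\rho\cdot\nabla Q$ [16]. The translation removes the first two. The normalizations make $\langle Y,Q\rangle$ and $\langle Y,Q^3\rangle$ quadratically small. This removes the third direction, whose overlap with $Q^3$ is $N_T\neq0$.

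**Lemma 1.** *If $\kappa,\Gamma>0$, there are $c,\varepsilon>0$ such that*

$$
E_c[\psi]\ge cT^2-\delta T \tag{10}
$$

*whenever $\delta\ge0$, $\|\psi\|^2\le(1+\delta)N_0$ and $T\le\varepsilon$.*

*Proof.* It suffices to treat $\delta=0$. Indeed, if $\|\psi\|^2=\lambda N_0$ with $\lambda>1$, then $E_c[\psi]=\lambda^2E_c[\psi/\sqrt\lambda]-(\lambda-1)T$. We may also take $\psi\ge0$, because passing to $|\psi|$ lowers $E_c$ and $T$ by the same amount, and $T-cT^2$ is increasing for small $T$.

It is thus enough to prove $\liminf E_c/T^2\ge\Gamma/N_0^2$ along any sequence with $\psi\ge0$, $\|\psi\|^2\le N_0$ and $T\to0$. We may assume that $E_c\le o(T)$ along the sequence, as otherwise the ratio is large.

*Step 1: transverse excitations.* Write $\psi=u(\boldsymbol\rho)\phi(z)+w$, with $\int w\phi\,dz=0$ and $u\ge0$. Then $T=\|\nabla u\|^2+T_w$, where $T_w$ is the same quadratic form evaluated on $w$. The spectral gap of $H$ gives $T_w\ge c\|w\|_{H^1}^2$. The 2D Sobolev inequalities give

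$$
\|u\|_4^4\le CT,\qquad\|u\|_6^6\le CT^2,\qquad\|u^2\|_{\dot H^{1/2}}\le C\|\nabla u^2\|_{4/3}\le CT^{3/4}.
$$

Split $n=n_0+n_1+n_2$, with $n_0=u^2f$, $n_1=2u\phi w$ and $n_2=w^2$. Then

$$
\|n_0\|\le CT^{1/2},\qquad\|n_1\|\le C\|u\|_6\|w\|_3\le CT^{1/3}T_w^{1/2},\qquad\|n_2\|\le CT_w .
$$

In Eq. (8), all terms that contain $n_2$ or are quadratic in $n_1$ are therefore $o(T_w)$. Also $\bar n_1=0$, and Eq. (6) gives

$$
|B[n_0,n_1]|\le C\|u^2\|_{\dot H^{1/2}}\|n_1\|\le CT^{13/12}T_w^{1/2}=o(T^2+T_w).
$$

The remaining term linear in $w$ is $-2b\int u^3hw\,d^3r$. Fix $0<\eta<1$, and complete the square with $(1-\eta)\langle w,Hw\rangle$. This yields

$$
E_c\ge G+\frac\beta2B[n_0]-\frac{b^2\chi}{1-\eta}\|u\|_6^6+\frac\eta2T_w-o(T^2), \tag{11}
$$

where

$$
G=\|\nabla u\|^2-\frac\kappa2\|u\|_4^4\ge\left(1-\frac{\|u\|^2}{N_0}\right)\|\nabla u\|^2\ge0 .
$$

*Step 2: the Townes shape.* By Eq. (7), $|B[n_0]|\le C\|u^2\|_{\dot H^{1/2}}^2\le CT^{3/2}$. Thus Eq. (11) forces $G=o(T)$ and $T_w=o(T)$. It follows that $\lambda\equiv\|u\|^2/N_0\to1$ and $s\equiv\|\nabla u\|^2/\|u\|^2\sim T/N_0$.

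Write $u=(\lambda s/\kappa)^{1/2}v(\sqrt s\,\boldsymbol\rho)$, so that $\|v\|^2=\|\nabla v\|^2=N_T$. Since $\lambda\le1$, Eq. (9) gives, after a translation,

$$
G=\frac{\lambda s}\kappa\left(N_T-\frac\lambda2\|v\|_4^4\right)\ge cs\,\|v-Q\|_{H^1}^2. \tag{12}
$$

Hence $v\to Q$ in $H^1$, and $\|u\|_6^6=\kappa^{-3}s^2\|Q\|_6^6+o(s^2)$.

*Step 3: the order $s^2$.* We have

$$
B[n_0]=\frac{\lambda^2s}{\kappa^2}\int B_{\sqrt s\,\mathbf k}[f]\,\big|\widehat{v^2}\big|^2\frac{d^2k}{(2\pi)^2}.
$$

Put $v^2=Q^2+r$, so that $\|r\|_{H^{1/2}}\le C\|v-Q\|_{H^1}$. By Eq. (7) and the radial symmetry of $Q$, the part quadratic in $Q^2$ equals

$$
\frac{s^2}{2\kappa^2}\left(J\sin^2\theta-2S\cos^2\theta\right)\|\nabla Q^2\|^2+o(s^2).
$$

The mixed part is at most $Cs^2\|\nabla_\perp^2Q^2\|\,\|r\|=o(s^2)$ in modulus. Since $|B_{\mathbf k}[f]|\le Ck$, the part quadratic in $r$ is at most $Cs^{3/2}\|v-Q\|_{H^1}^2$ in modulus, and it is absorbed by Eq. (12). Inserting these estimates in Eq. (11), and letting $\eta\to0$ at the end, gives $\liminf E_c/s^2\ge\Gamma$. ∎

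### B. Variational upper bound: a tilted column

Let $\theta<\pi/2$ and $\tau=\tan\theta$. We line up $M$ Townes profiles along the dipoles:

$$
\Psi_j=u(x-j\tau,y)\,\phi(z-j),\qquad u^2=(1+\delta)\frac s\kappa\,Q^2(\sqrt s\,\boldsymbol\rho). \tag{13}
$$

Then $D[n]=\int K_M(\mathbf k)\,|\widehat{u^2}|^2\,d^2k/(2\pi)^2$. The $q$ integral gives the known intralayer and interlayer kernels [9]. In terms of $\xi=k-i\tau k_x$, they sum to

$$
\frac{K_M}{\cos^2\theta}=M\left[f_2-\frac{{\rm Re}\,\xi^2}{2k}\,I_1(k)\right]-\frac{I_2(k)^2}{k}\,{\rm Re}\left[\xi^2\sum_{l=1}^{M-1}(M-l)e^{-l\xi}\right], \tag{14}
$$

where

$$
I_1=\iint f(z)f(z')e^{-k|z-z'|}dz\,dz'=1+O(k),\qquad I_2=\int f\cosh(kz)\,dz=1+O(k^2).
$$

The sum in Eq. (14) equals

$$
\frac M{e^\xi-1}-\frac{e^{-\xi}(1-e^{-M\xi})}{(1-e^{-\xi})^2}.
$$

For small $k$, the second fraction is $O(|\xi|^{-2})$ uniformly in $M$, because ${\rm Re}\,\xi>0$. For the first fraction, we use $\xi^2/(e^\xi-1)=\xi-\xi^2/2+O(k^3)$.

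The interlayer term $+{\rm Re}\,\xi^2/2k$ now cancels the intralayer term $-{\rm Re}\,\xi^2/2k$, which is the one responsible for the magic angle. What remains is

$$
K_M\le M\left[(f_2-1)\cos^2\theta+Ck^2\right]+C/k. \tag{15}
$$

For $k$ bounded away from zero, Eq. (15) follows from $K_M\le Mf_2$, so it holds for all $k$. The term $C/k$ accounts for the two ends of the column.

For the profile (13), $\|\nabla u\|^2-\frac\kappa2\|u\|_4^4=-\delta(1+\delta)N_0s$. Hence, for $\delta\le1$,

$$
E\le M\left(-\delta N_0s+C_1s^2\right)+C_1\sqrt s. \tag{16}
$$

Take $s=\delta N_0/(2C_1)$. The right side is negative once $\delta\ge C_0M^{-2/3}$, with $C_0$ large enough, and $T_j=O(\delta)$.

For $\theta=\pi/2$, we occupy one layer only. Its kernel is at most $k/2$, so $E\le-\delta N_0s+Cs^{3/2}<0$ for small $s$.

## III. Stability of the 2D solitons

### A. Existence and orbital stability

We now prove Theorem 1. For $\gamma>0$ the 3D energy is unbounded below, so we minimize under a bound on the kinetic energy, as in Ref. [18]. Compactness and stability follow the method of Lions and Cazenave [17]. Define

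$$
X=\{\Psi:\ N_j\le(1+\delta)N_0,\ \ T_j\le\varepsilon\ \text{ for all }j\}.
$$

For large $M$, Sec. II.B provides a state in $X$ with $E<0$. By Eqs. (5) and (10), every such state has $N_j>N_0$ for some $j$. It also obeys

$$
c\sum_jT_j^2\le\delta\sum_jT_j\le\delta\sqrt M\Big(\sum_jT_j^2\Big)^{1/2}.
$$

With $c_0=c\varepsilon/2$ in Eq. (4), this gives

$$
T_j\le\delta\sqrt M/c\le\varepsilon/2. \tag{17}
$$

Negative-energy states therefore stay away from the kinetic boundary of $X$.

*Choice of populations.* Let $-\nu$ be the infimum of $E/\|\Psi\|^2$ over nonzero $\Psi\in X$. It is finite and negative, and $F\equiv E+\nu\|\Psi\|^2\ge0$ on $X$.

Call a sequence in $X$ *optimal* if $F\to0$ and $\|\Psi\|^2$ has a positive limit. Such sequences exist. They eventually have $E<0$, so the limit is at least $N_0$. By a diagonal argument, there is a smallest possible limit, $N_*$. We set

$$
\mathcal G=\{\Psi\in X:\ F[\Psi]=0,\ \|\Psi\|^2=N_*\}.
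$$

*Compactness.* Let $\Psi^{(l)}$ be an optimal sequence with limit $N_*$. It is bounded in $H^1$. Since $W\le-\nu N_*+o(1)$, it does not tend to zero in $L^4$. By Lions' lemma [17], a subsequence converges weakly, after in-plane translations, to some $\Psi\neq0$ in $X$.

Put $Z^{(l)}=\Psi^{(l)}-\Psi$. The quadratic quantities $N_j$ and $T_j$ split into the contributions of $\Psi$ and $Z^{(l)}$, up to $o(1)$. So does $W$, because $\Psi^*Z^{(l)}\to0$ strongly in $L^2$, $|Z^{(l)}|^2\to0$ weakly in $L^2$, and $\mathcal D$ is bounded. Thus

$$
F[\Psi]+F[Z^{(l)}]\to0 .
$$

Moreover, $Z^{(l)}\in X$ for large $l$. Indeed, a layer with $\Psi_j=0$ is unchanged, while in any other layer $N_j$ and $T_j$ decrease by fixed positive amounts. Both terms are therefore nonnegative, and $F[\Psi]=0$.

The constant sequence $\Psi$ is then optimal, so $\|\Psi\|^2\ge N_*$. Hence $Z^{(l)}\to0$ in $L^2$, and by interpolation in $L^4$. Now $F[Z^{(l)}]\to0$ implies convergence in $H^1$. Thus $\mathcal G$ is nonempty and compact up to translations, and every optimal sequence with limit $N_*$ approaches it.

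*Properties of the minimizers.* Each $\Psi\in\mathcal G$ has $E=-\nu N_*<0$. By Eq. (17), all nearby states with the same populations lie in $X$, so $\Psi$ is a local minimum of $E$. It therefore solves the stationary GPE, with a Lagrange multiplier $\mu_j$ for each occupied layer. If all $N_j$ were below $(1+\delta)N_0$, multiplying $\Psi$ by a constant slightly above $1$ would lower $E/\|\Psi\|^2$, because $W<0$. Hence $\max_jN_j=(1+\delta)N_0$.

*The initial-value problem.* The linear flow is the 2D free flow combined with $e^{-itH}$, which is unitary on the transverse energy space. The 2D Strichartz estimates therefore hold, as in Ref. [19], for the norm

$$
\|\Psi\|_{\mathcal Y}=\|\Psi\|_{L^4_\rho H^1_z}+\|\nabla_\perp\Psi\|_{L^4_\rho L^2_z}
$$

and for its counterpart $\mathcal Y'$, in which $L^4_\rho$ is replaced by $L^{4/3}_\rho$. We have $\|\Psi\|_{L^4_\rho L^\infty_z}\le C\|\Psi\|_{H^1}^{1/2}\|\Psi\|_{\mathcal Y}^{1/2}$, and $\mathcal D$ is bounded on $H^1$. Hölder's inequality gives

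$$
\|(-\gamma n+\beta\mathcal Dn)\Psi\|_{\mathcal Y'}\le C\|n\|_{H^1}\|\Psi\|_{\mathcal Y}\le C\|\Psi\|_{H^1}^{1/2}\|\Psi\|_{\mathcal Y}^{5/2},
$$

with the analogous bound for differences. (In this paragraph, $C$ may depend on $M$.) Passing from $L^4_t\mathcal Y$ to $L^{4/3}_t\mathcal Y'$ on an interval of length $t_0$ gains a factor $t_0^{1/8}$. The contraction principle gives a unique solution, which continues as long as its $H^1$ norm is bounded. Conservation of $E$ and $N_j$ follows in the standard way [20].

*Stability.* Suppose that $\mathcal G$ is not orbitally stable. Then there are initial data converging to $\mathcal G$ whose solutions later reach a fixed distance $d_0$ from it. By Eq. (17), we may take $d_0$ so small that $T_j<\varepsilon$ at that moment. By the conservation laws, these later states have $F\to0$, $\|\Psi\|^2\to N_*$ and $N_j\le(1+\delta)N_0+o(1)$. After multiplication by constants tending to $1$, they form an optimal sequence with limit $N_*$. They must approach $\mathcal G$, which is a contradiction. ∎

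The perturbations allowed here are fully three-dimensional. They may differ from layer to layer and may change the populations.

These states are indeed built of Townes solitons. By Eqs. (5) and (10), the layers with $E_c>\sqrt\delta\,T_j$ carry at most a fraction $\sqrt\delta$ of $\sum_jT_j$. For $\delta\sim M^{-2/3}$ and $M\to\infty$, Eq. (17) and Step 2 of Lemma 1 show that $|\Psi_j|$ approaches a wide Townes profile in each remaining occupied layer.

### B. The range of tilt angles

Multiplying the equation for $Q$ by $Q^3$ gives $\|\nabla Q^2\|^2=\frac43(\|Q\|_6^6-\|Q\|_4^4)$. The Cauchy-Schwarz inequality gives $\|Q\|_6^6\ge\|Q\|_4^8/N_T=2\|Q\|_4^4$. Hence $\|Q\|_6^6\le\frac32\|\nabla Q^2\|^2$, and Theorem 1 applies whenever

$$
\kappa>0,\qquad\beta\kappa\left(J\sin^2\theta-2S\cos^2\theta\right)>6b^2\chi. \tag{18}
$$

*Thin layers.* A square well of width $\sigma$ has $f_2=3/(2\sigma)$ and $\chi=1/(32\pi^2)$. Let $b>0$, which is the usual condition of phonon instability in a single pancake [6]. As $\sigma\to0$, we have $\kappa\to\infty$, $J\to1/4$ and $S\to1/12$. Condition (18) therefore holds for sufficiently thin layers if

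$$
\tan^2\theta>2/3,\qquad\text{i.e.,}\qquad\theta>\arccos\sqrt{3/5}\approx39.2^\circ. \tag{19}
$$

*Adjacent square wells.* For $\sigma=1$, we have $f=1+\cos2\pi z$, $J=\frac1{12}+\frac5{8\pi^2}$ and $S=\frac1{8\pi^2}$. For a purely dipolar gas ($a=0$), $\kappa=\frac\beta2\sin^2\theta$ and $b=\beta(\sin^2\theta-\frac23)$. Condition (18) becomes

$$
\left(\tfrac{2\pi^2}3+4\right)\sin^4\theta+2\sin^2\theta>\tfrac43 ,
$$

which holds for all $\theta\ge32^\circ$.

*Flat layers.* Choose a smooth nondecreasing function $\omega$, with $\omega(t)=t$ for $t\le\frac12$ and $\omega(t)=1$ for $t\ge1$. For small $\eta>0$, take

$$
\sigma=1,\qquad\phi\propto\omega\!\left(\frac{1/2-|z|}{\eta}\right),\qquad U=\phi''/\phi .
$$

The potential $U$ is bounded and even, and the positive function $\phi$ is its ground state. As $\eta\to0$, we have $f_2=1+O(\eta)$ and $P=z+O(\eta)$. Thus $\kappa\to\gamma$, $J\to1/12$ and $S=O(\eta^2)$.

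To estimate $\chi$, write $H^{-1}h$ as $\phi$ times a function of $z$, and integrate once. This gives

$$
\chi=\int\frac{\Theta^2}f\,dz,\qquad\Theta(z)=\int_{-1/2}^zf\,(f-f_2)\,dz' .
$$

Since $f$ is monotonic near each wall and $f-f_2=O(\eta)$ elsewhere, $|\Theta|\le C\eta f$. Hence $\chi=O(\eta^2)$.

In Eq. (18), the left side of the second inequality tends to $\beta\gamma\sin^2\theta/12$, and the right side tends to zero. Consequently, for every $\theta>0$ and every $\gamma>0$, Theorem 1 applies when $\eta$ is small enough. This proves the existence part of Theorem 2.

### C. Cases without stable solitons

We now allow any transverse confinement made of one or several wells, each having a ground state. The harmonic trap is included. Let $\Psi\neq0$ have finite energy.

If $\theta=0$, consider $\sqrt s\,\Psi(\sqrt s\,\boldsymbol\rho,z)$, which has the same populations. Its energy is an affine function of $s$ plus

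$$
\frac\beta2\int\frac{s\,q^2}{sk^2+q^2}\,|\hat n|^2\,\frac{d^2k\,dq}{(2\pi)^3}.
$$

This expression is strictly concave in $s$, so $\Psi$ is not a local minimum.

If $a\ge a_{dd}$, then $W\ge0$. Let $Z$ have the same populations as $\Psi$, occupy the transverse ground states, and have an in-plane width tending to infinity. For small $t>0$, the state $\sqrt{1-t}\,\Psi+\sqrt t\,Z$ lies within $O(\sqrt t)$ of $\Psi$. Its populations tend to $N_j$ and can be restored by factors tending to $1$. Its energy tends to

$$
(1-t)\sum_jT_j+(1-t)^2W<E[\Psi].
$$

Again, $\Psi$ is not a local minimum. This completes the proof of Theorem 2. ∎

The same dilation shows that Eq. (19) is out of reach of the reduced single-pancake model of Ref. [7]. For any frozen transverse profile, the part of the energy that is not affine in $s$ is a positive superposition of the functions

$$
\left(k_x^2\sin^2\theta-k^2\cos^2\theta\right)\frac{s^2}{sk^2+q^2}.
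$$

For $\theta\le45^\circ$, the prefactor is negative almost everywhere (cf. Ref. [9]), and the fraction is strictly convex. That model therefore has no local minimum at $\theta\le45^\circ$, whatever the coupling constants.

### D. A single layer between conducting plates

The cell energy $E_c$ also has a direct physical meaning. It is the energy of one layer of electric dipoles between grounded plates at $z=\pm\frac12$, with the one-body image potential included in $U$. (Image interactions of a BEC with a surface were studied in Ref. [21].)

Here no end term appears. By Eqs. (7) and (8), a single profile (13) has $E_c\le-\delta N_0s+Cs^2$, which is negative for small $s$. Lemma 1 applies directly, and the screened dipolar operator is bounded on $L^2$ and, by elliptic regularity, on $H^1$. The proof of Sec. III.A therefore carries over with $M=1$.

If $\kappa,\Gamma>0$, a single screened pancake thus has orbitally stable solitons for every norm slightly above $N_0$, with the angular ranges of Sec. III.B.

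## IV. Conclusion

The magic angle limits the stabilization of Townes solitons in one unscreened pancake, but it is not a limit of the DDI itself. In a finite stack of layers, the 3D GPE has orbitally stable solitons under the explicit conditions $\kappa>0$ and $\Gamma>0$. These hold above $39.2^\circ$ for sufficiently thin layers with net attraction, and at any given nonzero tilt for sufficiently flat layers. Over all transverse confinements, the exact domain of energetically stable solitons is $\theta>0$, $a<a_{dd}$.

The analysis is at the mean-field level, and it uses impenetrable walls to conserve the individual populations. Stability is proved for a compact set of minimizers, whose populations are selected by the minimization. We have not computed the smallest sufficient number of layers, nor shown that $\Gamma>0$ is necessary for a given stack. These questions, and the lifetime of the solitons under weak tunneling, remain open.
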